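# A maximum principle proof of the decay of positive waves for hyperbolic balance laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Goatin–Gosse decay estimate for positive waves in $n\times n$ non-resonant systems of balance laws. The proof maximizes one quantity over unions of $N$ intervals and checks that the maximum barely grows along a front tracking approximation. It uses no characteristics, no generation orders of fronts and no previously known semicontinuity or decay theorem.

## 1. Introduction

### 1.1 The theorem

Consider
$$u_t+f(u)_x=g(x,u),\qquad u(0)=u_0\in L^1\cap BV(\mathbb R;\mathbb R^n),$$
under the hypotheses of Goatin and Gosse [GG]:

- The flux $f$ is smooth near $0$. The eigenvalues $\lambda_1<\dots<\lambda_p<0<\lambda_{p+1}<\dots<\lambda_n$ of $Df$ are bounded away from zero. Each field is genuinely nonlinear ($k\in\mathcal{GN}$) or linearly degenerate.
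- The source $g$ is measurable in $x$ and bounded in $C^2$ in $u$, uniformly in $x$. Moreover $|g|,|D_ug|\le\omega(x)$ with $\omega\in L^1\cap L^\infty$.
- The number $\eta=\operatorname{TV}(u_0)+\|\omega\|_1$ is sufficiently small.

The limit of front tracking approximations is then the trajectory $u(t)=P_tu_0$ of a unique Lipschitz semigroup [AGG]. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $f$. Vectors carry the $\ell^1$ norm, $|J|$ is Lebesgue measure, and $\omega(J)=\int_J\omega$.

Let $S(v,v')\in\mathbb R^n$ be the vector of wave strengths in the homogeneous Riemann problem $(v,v')$. For $k\in\mathcal{GN}$, the strength of a $k$-wave is the jump of $\lambda_k$ across it. The rows of $L(v)=D_{v'}S(v,v')|_{v'=v}$ are the normalized left eigenvectors of $Df(v)$.

For a small $BV$ function $v$, let $\hat\mu[v]$ be the vector measure that equals $L(v)Dv$ off the jump set and has mass $S(v(x-),v(x+))$ at each jump. These are the usual wave measures when $g\equiv0$. In general the *wave measures* are
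$$\mu[v]=\hat\mu[v]-\beta(x,v(x))\,dx,\qquad \beta(x,v)=L(v)Df(v)^{-1}g(x,v). \tag{1}$$
For a vector measure $m=(m^1,\dots,m^n)$ put
$$V(m)=\sum_k|m^k|(\mathbb R),\qquad Q(m)=\sum_{j>k}\big(|m^j|\otimes|m^k|\big)\{x<y\}+\sum_{k\in\mathcal{GN}}\big(m^{k-}\otimes|m^k|\big)\{x\ne y\}.$$
Write $\mu_t=\mu[u(t)]$, $V(t)=V(\mu_t)$ and $Q(t)=Q(\mu_t)$.

**Theorem 1.** *Let $i\in\mathcal{GN}$ and $0\le s<t$. Then $D=Q(s)-Q(t)+\frac14V(0)\|\omega\|_1$ is nonnegative, and for every Borel set $J$,*
$$\mu_t^{i+}(J)\le(1+C\eta)\frac{|J|}{t-s}+CD. \tag{2}$$
*In particular, the estimate of [GG, Theorem 1.1] holds:*
$$\mu_t^{i+}(J)\le C\Big(\frac{|J|}{t-s}+Q(s)-Q(t)+V(0)\|\omega\|_1\Big). \tag{3}$$

**On definition (1).** The paper [GG] writes out the wave measures only for $g\equiv0$. In its proof, $\mu^i$ counts the $i$-fronts of the scheme and excludes the stationary "zero-waves" that carry the source. The term $\beta\,dx$ in (1) is the contribution of those zero-waves.

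This subtraction is necessary: with $\hat\mu$ in place of $\mu$, inequality (3) is false in general. Section 6 treats that reading too. There we prove (3) verbatim for $\hat\mu$ when $g(\cdot,0)=0$. For general $g$ we prove it with two extra terms, neither of which can be dropped.

### 1.2 Previous work

The scalar estimate is due to Oleĭnik [O]. Glimm and Lax [GL] and Liu [L] studied decay for systems through the Glimm scheme. Bressan and Colombo [BC] proved (3) for $g\equiv0$, and the standard proof is [B, Theorem 10.3]. Goatin and Gosse adapted that proof to the scheme of [AGG].

Bressan and Yang [BY] obtained a sharper estimate for $g\equiv0$ by adding rearrangement arguments. Christoforou and Trivisa [CT] obtained estimates of that kind for balance laws. Bianchini and Caravenna [BiC] and Ancona, Caravenna and Marson [ACM] use wave balances on characteristic regions. They prove related bounds whose errors are interaction, cancellation and source measures.

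The simplest proof of (3) that we know is that of [B, GG]. It requires:

1. approximations with specially adjusted front speeds, and their minimal backward characteristics;
2. a differential inequality for the distance between two characteristics, integrated with the help of an auxiliary functional attached to that pair;
3. generation orders of fronts, to separate positive from negative waves, and a relation between the accuracy and the number of initial fronts;
4. a lower semicontinuity theorem for $Q$ and for $\mu^{i\pm}(J)+C_0Q$, and initial data along which $Q$ converges. For these, [GG] refers to the arguments of [B, Chapter 10].

### 1.3 What is new

The new ingredient is Proposition 2, a maximum principle that replaces items 1–3. We maximize $t$ times the signed mass of $i$-waves in $E$, minus a weighted length of $E$, over unions $E$ of $N$ intervals. A maximizing interval ends at rarefaction fronts, which already travel at almost characteristic speed. So no characteristic has to be constructed.

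Item 4 is replaced by a single comparison on one interval, Lemma 3, applied at both the initial and the final time. We prove it in full. We quote only the construction and convergence of the scheme and the local interaction estimates.

Some ideas are borrowed. Our weight is of the type used for $L^1$ stability by Bressan, Liu and Yang [BLY]. That merging waves lowers $Q$ is the basis of the semicontinuity proofs in [BaB, B, CG]. Taking the positive part only after passing to the limit also appears in [ACM].

## 2. Preliminaries

### 2.1 Elementary properties of $Q$

A *partition* $\mathcal P$ is a finite family of consecutive bounded cells $I=[y,y')$. Let $m_{\mathcal P}$ be the measure with mass $m(I)$ at the left end of each cell $I$. A sequence of partitions is *fine* if the mesh tends to $0$ and every bounded set is eventually covered. We have
$$|Q(m)-Q(m')|\le\big(V(m)+V(m')\big)V(m-m'), \tag{Q1}$$
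$$V(m_{\mathcal P})\le V(m),\qquad Q(m_{\mathcal P})+\sum_{I\in\mathcal P}Q(m|_I)\le Q(m), \tag{Q2}$$
$$V(m_{\mathcal P})\to V(m),\qquad Q(m_{\mathcal P})\to Q(m)\quad\text{along fine sequences}. \tag{Q3}$$

Indeed, (Q1) follows from bilinearity of the product measure. For (Q2), use $|m^k(I)|\le|m^k|(I)$ and $(m^k(I))^-\le m^{k-}(I)$.

For (Q3), note that $m_{\mathcal P}\to m$ weakly. With (Q2) this gives $V(m_{\mathcal P})\to V(m)$. Since
$$m^{k-}(I)-(m^k(I))^-=\tfrac12\big(|m^k|(I)-|m^k(I)|\big),$$
pairs of points in different cells contribute $Q(m_{\mathcal P})+o(1)$ to $Q(m)$. Every other pair has $0<|x-y|<\text{mesh}$ or has a point outside all cells. These pairs contribute $o(1)$.

For $a,a'\in\mathbb R^n$ let $B(a,a')=Q(a\delta_0+a'\delta_1)$. This function is subadditive in each argument and is at most $2|a||a'|$. We recall that $S$ is of class $C^{1,1}$ and satisfies Glimm's estimate ([G]; see also [D, §9.9]):
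$$|S(v,v'')-S(v,v')-S(v',v'')|\le C\,B\big(S(v,v'),S(v',v'')\big). \tag{4}$$

### 2.2 The scheme

We use the following facts from [AGG]. The approximate solutions and the convergence theorems are also set out in [GMS, §3].

**(F1) Fronts.** An $(\varepsilon,h)$-approximate solution is piecewise constant, with finitely many straight fronts $x_\alpha(t)$. Each front has a family $k_\alpha$ and a strength $\sigma_\alpha$, and the jump across it is $O(|\sigma_\alpha|)$. There are three kinds.

- *Physical fronts* have $k_\alpha\in\{1,\dots,n\}$ and join states connected by a single wave of that family. A rarefaction front has $0<\sigma_\alpha\le\varepsilon$, and its speed is within $\varepsilon$ of $\lambda_{k_\alpha}$ at its right state.
- *Non-physical fronts* have a fixed speed $\hat\lambda$, larger than the modulus of all other speeds, and total strength at most $\varepsilon$. We assign them the family $n+1$.
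- *Zero-waves* sit at the lattice points $jh$ with $|jh|<1/\varepsilon$. The one at $jh$ has the cell $Z_j=[jh,(j+1)h)$ and joins $v$ to
$$\Phi_j(v)=f^{-1}\Big(f(v)+\int_{Z_j}g(x,v)\,dx\Big).$$
We assign it the family $p+\frac12$ and the strength $\frac18\omega(Z_j)$. The factor $\frac18$ is only a normalization.

Since all states are near $0$, the speeds of different families are ordered like the families and differ by at least some $c>0$.

The initial data are piecewise constant. Each initial jump, and each zero-wave site, is resolved into physical fronts and the zero-wave, if there is one. Their total strength is bounded by $C$ times the sum of the jump and the zero-wave strength.

**(F2) Interactions.** Interactions occur one at a time, each between two approaching fronts of strengths $\sigma',\sigma''$. Outgoing fronts are ordered by family, and those of one family have one sign. Summed by family, the outgoing strengths differ from the incoming ones by $O(|\sigma'\sigma''|)$.

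The constant here depends only on $f$, even if $\sigma''$ is a zero-wave. Indeed, $\Phi_j$ and the map across the other front differ from the identity by $O(|\sigma''|)$ and $O(|\sigma'|)$ in $C^1$, so they commute up to $O(|\sigma'\sigma''|)$.

**(F3) Convergence.** Let $\bar u\in L^1$ have small total variation. For fixed small $h$, approximate solutions with data $\varepsilon$-close to $\bar u$ in $L^1$ converge in $L^1_{\rm loc}$, at each time $t$, to $P^h_t\bar u$ as $\varepsilon\to0$. The semigroups $P^h$ are Lipschitz in $L^1$, uniformly in $h$. Along a sequence $h_\nu\to0$ we have $P^{h_\nu}_t\bar u\to P_t\bar u$ in $L^1$.

For an approximate solution, let $m_t^k=\sum_{k_\alpha=k}\sigma_\alpha\delta_{x_\alpha(t)}$ and $m_t=(m^1_t,\dots,m^n_t)$. Let $\mathcal V(t)$ and $\mathcal Q(t)$ be given by the formulas for $V$ and $Q$, applied to all $n+2$ families. The two extra families are not in $\mathcal{GN}$. Values at time $0$ mean values at $0+$.

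Glimm's argument applies to these functionals. Merging two incoming fronts lowers $\mathcal Q$ by at least $|\sigma'\sigma''|$, by (Q2). Passing to the outgoing strengths raises it by at most $C\mathcal V|\sigma'\sigma''|$, by (Q1) and (F2). So while $\mathcal V$ is small, $\Delta\mathcal Q\le-\frac12|\sigma'\sigma''|$. Hence, for some $C_0=C_0(f)$,
$$\sum_k\big|\text{outgoing }k\text{-strength}-\text{incoming }k\text{-strength}\big|\le C_0|\Delta\mathcal Q|. \tag{5}$$
By induction, $\mathcal Q$ and $\Upsilon=\mathcal V+C_0\mathcal Q$ are nonincreasing whenever $\Upsilon(0)$ is small. In particular, the limit solution satisfies $\operatorname{TV}(u(t))\le C\eta$ for all $t$.

## 3. The maximum principle

Let $\mathcal E_N$ be the class of unions of at most $N$ compact intervals. Points and the empty set are allowed.

**Proposition 2.** *Consider any $(\varepsilon,h)$-approximate solution with $\Upsilon(0)\le C\eta$. If $i\in\mathcal{GN}$, $T>0$ is not an interaction time, and $E\in\mathcal E_N$, then*
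$$m_T^i(E)\le(1+C\eta)\frac{|E|}{T}+C_0\big(\mathcal Q(0)-\mathcal Q(T)\big)+6N\varepsilon .$$

*Proof.* Choose $C_1$ so that $\lambda_i$ jumps by at most $C_1|\sigma_\alpha|$ across any front $\alpha$. Put $\kappa=2C_1/c$ and
$$w(t,x)=1+\kappa\Big(\Upsilon(0)-C_0\mathcal Q(t)-\sum_{k_\alpha<i,\ x_\alpha>x}|\sigma_\alpha|-\sum_{k_\alpha>i,\ x_\alpha<x}|\sigma_\alpha|\Big).$$
Then $1\le w\le1+C\eta\le2$. By (5), $w(\tau+,\cdot)\ge w(\tau-,\cdot)$ almost everywhere at each interaction time $\tau$. Define
$$G(t)=\sup_{E\in\mathcal E_N}\Big(t\,m_t^i(E)-\int_Ew(t,x)\,dx\Big).$$
Since $0\le G(t)\le t\mathcal V(t)$, we have $G(0+)=0$.

*Between interactions.* Call $[a(t),b(t)]$ a *block* if $a$ and $b$ are $i$-rarefaction fronts, possibly equal, and $M=m^i_t([a,b])>0$. Given $E$, discard its components of nonpositive $m^i_t$-mass. Shrink each other component to the convex hull of its $i$-rarefactions. This does not decrease the quantity being maximized. Thus $G$ is a maximum over the finitely many families of at most $N$ disjoint blocks.

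Fix a block, and let $K=\sum|\sigma_\alpha|$, summed over its fronts with $k_\alpha\ne i$. Adding the jumps of $\lambda_i$ from $a-$ to $b+$, and using (F1) at the two ends, gives
$$\dot b-\dot a\ge M-C_1K-3\varepsilon .$$
The jump $[w]_\alpha$ of $w$ across a front is $\kappa|\sigma_\alpha|$, $0$ or $-\kappa|\sigma_\alpha|$, according as $k_\alpha<i$, $k_\alpha=i$ or $k_\alpha>i$. So $[w]_\alpha(\dot a-\dot x_\alpha)\ge c\kappa|\sigma_\alpha|$ whenever $k_\alpha\neq i$. Differentiate the identity
$$\int_a^bw\,dx=w(b)(b-a)+\sum_{a<x_\alpha<b}[w]_\alpha(a-x_\alpha),$$
in which $w(b)$ and $[w]_\alpha$ are constant in time. Since $M>0$ and $1\le w(b)\le 2$,
$$\frac d{dt}\int_a^bw\,dx\ \ge\ M-2C_1K-6\varepsilon+c\kappa K\ =\ M-6\varepsilon .$$
Hence $tM-\int_a^bw$ is affine in $t$ with slope at most $6\varepsilon$. Therefore $G(t)-6N\varepsilon t$ is nonincreasing between interactions.

*At an interaction time $\tau$.* One family of blocks is maximizing for all $t$ slightly larger than $\tau$. Let $E\in\mathcal E_N$ be its limiting position at $\tau$, and let $m^i_{\tau\pm}$ be the one-sided weak limits of $m^i_t$.

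Suppose an $i$-front lies in $E$ at time $\tau$ but outside the blocks just afterwards. Then it belongs to the same fan as an end of a block, so its strength is positive. Therefore
$$G(\tau+)\le\tau\,m^i_{\tau+}(E)-\int_Ew(\tau+,x)\,dx .$$
For $t$ slightly smaller than $\tau$, the closed $\hat\lambda(\tau-t)$-neighbourhood of $E$ belongs to $\mathcal E_N$. It contains exactly the fronts that lie in $E$ at time $\tau$. Therefore
$$G(\tau-)\ge\tau\,m^i_{\tau-}(E)-\int_Ew(\tau-,x)\,dx .$$
Subtracting and using (5), we get $G(\tau+)-G(\tau-)\le C_0\tau|\Delta\mathcal Q|$.

Altogether, $G(T)\le6N\varepsilon T+C_0T(\mathcal Q(0)-\mathcal Q(T))$. Since $w\le1+C\eta$, the proposition follows. ∎

## 4. Comparing fronts with wave measures

Let $v$ be left-continuous, with supremum norm and total variation $O(\eta)$. Put $\rho=|Dv|$, and let $I=[y,y')$.

Let $v_0,\dots,v_r$ be states of size $O(\eta)$, joined successively by fronts of total strength $W=O(\eta)$, with any zero-waves at distinct sites. For this chain of fronts, let

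- $\sigma\in\mathbb R^n$ be the physical strengths, summed by family;
- $q$ be the potential $Q$ of the physical fronts, placed in this order;
- $e$ be the total non-physical strength;
- $Z$ be the union of the cells of the zero-waves.

**Lemma 3.** *We have $|\mu[v](I)-\sigma|\le C(q+R_1+R_2)$, where*
$$R_1=(W+\rho(I))\,\omega(I)+(\rho\otimes\rho)\{(x,x')\in I^2:x\ne x'\},$$
$$R_2=e+\omega(Z\triangle I)+|v_0-v(y)|+|v_r-v(y')| .$$

*Proof.* We compare each side with the Riemann problem between its end states, by showing
$$\mu[v](I)=S(v(y),v(y'))-\int_I\beta(x,v(y))\,dx+O(R_1), \tag{6}$$
$$\sigma=S(v_0,v_r)-\int_Z\beta(x,v_0)\,dx+O\big(q+e+W\omega(Z)\big). \tag{7}$$
The lemma follows by subtraction, since $S$ is Lipschitz and $|\beta|+|D_v\beta|\le C\omega$.

*Proof of (6).* Put $L_0=L(v(y))$ and $H(a,a')=S(a,a')-L_0(a'-a)$. The function $H$ vanishes on the diagonal, and $DH$ vanishes at $(v(y),v(y))$. So $H$ is $C\rho(I)$-Lipschitz on states within distance $\rho(I)$ of $v(y)$. On these states also $L-L_0=O(\rho(I))$.

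Choose $\xi\in I$ maximizing $\rho(\{\xi\})$, and let $\rho'=\rho(I\setminus\{\xi\})$. Then both $\hat\mu[v](I)$ and $S(v(y),v(y'))$ equal
$$L_0\,Dv(I)+H\big(v(\xi-),v(\xi+)\big)+O\big(\rho(I)\rho'\big).$$
By the choice of $\xi$, we have $\rho(I)\rho'\le\int_I\rho(I\setminus\{x\})\,d\rho(x)\le R_1$. Finally, replacing $v(x)$ by $v(y)$ in $\int_I\beta$ costs $O(\rho(I)\omega(I))$.

*Proof of (7).* Let $s_l=S(v_{l-1},v_l)$ if the $l$-th front is physical, and $s_l=0$ otherwise. Thus $\sigma=\sum_ls_l$ and $q=\sum_{l'<l}B(s_{l'},s_l)$. Let $Z^l$ be the part of $Z$ coming from the first $l$ fronts, and put
$$d_l=S(v_0,v_l)-\sum_{l'\le l}s_{l'}-\int_{Z^l}\beta(x,v_0)\,dx,\qquad d_0=0 .$$
We bound $d_l-d_{l-1}$ in three cases.

- If front $l$ is physical, (4) and the subadditivity of $B$ give
$$|d_l-d_{l-1}|\le C\sum_{l'<l}B(s_{l'},s_l)+C\big(|d_{l-1}|+\omega(Z)\big)|s_l| .$$
- If it is non-physical, $|d_l-d_{l-1}|$ is at most $C$ times its strength.
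- If it is a zero-wave with cell $Z_j$, then
$$v_l-v_{l-1}=Df(v_0)^{-1}\int_{Z_j}g(x,v_0)\,dx+O(W\omega(Z_j)).$$
Also $D_{v'}S(v_0,\cdot)=L(v_0)+O(W)$ between these two states. So $|d_l-d_{l-1}|\le CW\omega(Z_j)$.

Summing gives $\max_l|d_l|\le C(q+e+W\omega(Z))+CW\max_l|d_l|$. Since $W$ is small, the last term can be absorbed. ∎

The errors $R_1$ disappear on refinement. If each cell of a partition $\mathcal P$ carries a chain, and all these chains together have strength $O(\eta)$, then
$$\sum_{I\in\mathcal P}R_1\le C\eta\max_{I\in\mathcal P}\omega(I)+(\rho\otimes\rho)\{0<|x-x'|<\text{mesh}\}\longrightarrow0\quad\text{as mesh}\to0. \tag{8}$$

## 5. Proof of Theorem 1

Put $T=t-s$, $\bar u=u(s)$ and $v=u(t)=P_T\bar u$, taking left-continuous representatives. Set
$$D'=Q(s)-Q(t)+\tfrac18V(s)\|\omega\|_1 .$$

**Step 1: the initial time.** Let $\bar u^h=\bar u(jh)$ on $((j-1)h,jh)$, for $j\in\mathbb Z$. Then $\operatorname{TV}(\bar u^h)\le\operatorname{TV}(\bar u)\le C\eta$ and $\bar u^h\to\bar u$ in $L^1$. Start the $(\varepsilon,h)$-scheme from $\bar u^h$, cut off to zero beyond all zero-waves and so far out that the $L^1$ error is at most $\varepsilon$.

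By (F3), we can choose $h_\nu,\varepsilon_\nu\to0$ so that the resulting approximations satisfy $u_\nu(T)\to v$ in $L^1_{\rm loc}$ and almost everywhere. If $T$ is an interaction time of $u_\nu$, we evaluate $u_\nu$ at a slightly earlier time instead; this affects nothing below.

At the zero-wave site $jh$, the initial states are $\bar u(jh)$ and $\bar u((j+1)h)$. Apply Lemma 3 to $\bar u$, the cell $I=Z_j$, and the fronts issuing from $jh$. Here $q=R_2=0$. The fronts issuing from all other points have total strength $o(1)$, because they come from the tails of $\bar u$.

Let $\bar m_\nu$ be the measure of physical fronts of $u_\nu$ at time $0+$, and let $\mathcal L_\nu$ be the partition formed by the cells $Z_j$. By (8), $V(\bar m_\nu-(\mu_s)_{\mathcal L_\nu})\to0$. Fronts issuing from one point do not approach each other, and the zero-waves have total strength at most $\frac18\|\omega\|_1$. So (Q1) and (Q2) give
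$$V(\bar m_\nu)\le V(s)+o(1),\qquad\mathcal Q_\nu(0)\le Q(s)+\tfrac18V(s)\|\omega\|_1+o(1). \tag{9}$$

**Step 2: the final time.** Let $m_\nu$ be the measure of physical fronts of $u_\nu(T)$. At almost every point, $v$ and all $u_\nu(T)$ are continuous and $u_\nu(T)\to v$. We use only partitions whose nodes are such points. In each cell, apply Lemma 3 to $v$ and the fronts of $u_\nu(T)$ lying in that cell.

For a fixed partition, $\sum_IR_2\to0$ as $\nu\to\infty$. Indeed, the end states converge, $\sum_I e\le\varepsilon_\nu$, and eventually $|Z\triangle I|\le2h_\nu$. So we can choose a fine sequence $\mathcal P_\nu$, refining slowly enough that still $\sum_{I\in\mathcal P_\nu}R_2\to0$. With (8), this gives
$$\sum_{I\in\mathcal P_\nu}|\mu_t(I)-m_\nu(I)|\le Cq_\nu+o(1),\qquad q_\nu=\sum_{I\in\mathcal P_\nu}Q(m_\nu|_I). \tag{10}$$
Now apply (Q3), (Q1) and (Q2), in this order. For small $\eta$,
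$$Q(t)\le Q\big((m_\nu)_{\mathcal P_\nu}\big)+C\eta q_\nu+o(1)\le\mathcal Q_\nu(T)-\tfrac12q_\nu+o(1).$$
Combined with (9), this yields
$$\big(\mathcal Q_\nu(0)-\mathcal Q_\nu(T)\big)+\tfrac12q_\nu\le D'+o(1). \tag{11}$$
Both terms on the left are nonnegative, so $D'\ge0$.

**Step 3: the estimate.** Fix $N$ and $E\in\mathcal E_N$. Let $E_\nu\in\mathcal E_N$ be the union of the closures of the cells of $\mathcal P_\nu$ that meet $E$. Since $E$ is compact, $|E_\nu|\to|E|$ and $\mu^i_t(E_\nu)\to\mu^i_t(E)$. The nodes carry no mass, so (10), Proposition 2 and (11) give
$$\mu_t^i(E)\le m_\nu^i(E_\nu)+Cq_\nu+o(1)\le(1+C\eta)\frac{|E|}T+CD'+o(1).$$
Let $\nu\to\infty$. The resulting bound does not depend on $N$.

Every Borel set of finite Lebesgue measure can be approximated, in the measure $|\mu^i_t|+dx$, by finite unions of compact intervals. So the bound holds for all Borel sets. Apply it to the intersection of $J$ with the positive set of a Hahn decomposition of $\mu_t^i$. This proves (2) with $D'$ in place of $D$.

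**Step 4: replacing $V(s)$ by $V(0)$.** By (Q3), (10) and (5),
$$V(t)\le V(m_\nu)+Cq_\nu+o(1)\le V(\bar m_\nu)+C_0\big(\mathcal Q_\nu(0)-\mathcal Q_\nu(T)\big)+Cq_\nu+o(1).$$
Hence $V(t)\le V(s)+CD'$, by (9) and (11). When $s=0$ we have $D'\le V(0)^2+V(0)\|\omega\|_1\le C\eta V(0)$. Therefore
$$V(\tau)\le2V(0)\qquad\text{for all }\tau\ge0. \tag{12}$$
For general $s$ it follows that $0\le D'\le D$, which proves (2). Since $D\ge0$, the constant multiplying $D$ may be increased, and (3) follows. ∎

## 6. The measures without the source correction

This section is not needed for Theorem 1. Put $\hat\mu_t=\hat\mu[u(t)]$, $\hat V(t)=V(\hat\mu_t)$, $\hat Q(t)=Q(\hat\mu_t)$ and $\gamma(J)=\int_J|g(x,0)|\,dx$.

**Corollary 4.** *For $i\in\mathcal{GN}$, $0\le s<t$ and every Borel set $J$,*
$$\hat\mu_t^{i+}(J)\le C\Big(\frac{|J|}{t-s}+\hat Q(s)-\hat Q(t)+\hat V(0)\|\omega\|_1\Big)+C'\big(\gamma(J)+\eta\,\gamma(\mathbb R)\big),$$
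*where $C$ and $C'$ depend only on $f$. In particular, (3) holds verbatim for $\hat\mu$ if $g(\cdot,0)=0$.*

*Proof.* We have $|g(x,u)|\le|g(x,0)|+C\omega(x)|u|$ and $\|u(\tau)\|_\infty\le C\hat V(\tau)$. So (1) gives
$$|\mu_\tau-\hat\mu_\tau|(J)\le C\big(\gamma(J)+\hat V(\tau)\|\omega\|_1\big).$$
Take $J=\mathbb R$, and use (12) and the smallness of $\|\omega\|_1$. We get $V(0)\le2\hat V(0)+C\gamma(\mathbb R)$ and $\hat V(\tau)\le C(\hat V(0)+\gamma(\mathbb R))$. Writing $X=\hat V(0)\|\omega\|_1$, we deduce
$$|\mu_\tau-\hat\mu_\tau|(J)\le C\big(\gamma(J)+X+\eta\gamma(\mathbb R)\big).$$
Theorem 1 and $D\ge0$ now give
$$\hat\mu_t^{i+}(J)\le C\Big(\frac{|J|}{t-s}+D+\tfrac14X+\gamma(J)+\eta\gamma(\mathbb R)\Big).$$
By (Q1), $|Q(\tau)-\hat Q(\tau)|\le C\eta(X+\gamma(\mathbb R))$. For small $\eta$ it follows that
$$D+\tfrac14X\le\hat Q(s)-\hat Q(t)+X+C\eta\gamma(\mathbb R).$$
Substituting this proves the claim. ∎

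Neither extra term can be dropped. Take $n=1$ and $f(u)=-u+u^2/2$, so that $\hat\mu[v]=Dv$. In both examples below, $g$ depends only on $x$ and $\omega=|g|$.

*The term $\gamma(J)$.* Let $u_0=a\varphi$ with $0\ne\varphi\in C_c^\infty$ and $a>0$ small, and let $g=(f(u_0))_x$. The sampled data of Step 1 consist of zero-waves only, so $u(t)=u_0$ for all $t$. Take $J=\operatorname{supp}\varphi$ and $s=0$, and let $t\to\infty$. Without $\gamma(J)$ the estimate would give $a\int(\varphi')^+=O(a^2)$, which is false as $a\to0$. By contrast, $\mu_t=0$ in this example.

*The term $\eta\gamma(\mathbb R)$.* Let $u_0=0$, and let $g\in C_c^\infty$ be small with $\int g\ne0$. Then $\int u(t)\,dx=t\int g\neq0$ for $t>0$. So $Du(t)$ has nonzero positive and negative parts, and $\hat Q(t)>0$. Take $J=\emptyset$ and $s=0$. Without $\eta\gamma(\mathbb R)$ the estimate would give $0\le-\hat Q(t)$, which is false.
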